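\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}{Hypothesis}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Span}{span}
\newcommand\R{\mathbb{R}}
\newcommand\bH{\mathbf{H}}
\newcommand\gC{\mathfrak{C}}
\newcommand\cG{\mathcal{G}}
\newcommand\cT{\mathcal{T}}
\newcommand\cV{\mathcal{V}}
\newcommand\cE{\mathcal{E}}
\newcommand\cN{\mathcal{N}}
\newcommand\cS{\mathcal{S}}
\newcommand\cX{\mathcal{X}}
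\newcommand\cF{\mathcal{F}}
\newcommand\Nr{\mathrm{n}}

\begin{document}

\title[Self-adjointness on Metric Trees]{The Self-adjointness Problem for Laplacians\\ on Infinite Metric Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for the self-adjointness of the Kirchhoff Laplacian on an arbitrary locally finite weighted metric tree. The deficiency subspace is identified unitarily with the $L^2$ space of a canonical measure on the ends. The same construction describes the closure of the Gaffney Laplacian by a boundary condition. If the tree branches at every vertex and its edge lengths do not increase, then self-adjointness is equivalent to the recurrence of a random walk built from the harmonic measure. It is then also equivalent to a completeness condition, which is sufficient on every metric graph with bounded edge lengths.
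\end{abstract}

\maketitle

\section{Introduction}

On a complete manifold or metric graph, the Laplacian defined on compactly supported functions is essentially self-adjoint. On an incomplete space it may or may not be. In one dimension the question is settled by Weyl's alternative, and for weighted path graphs by Hamburger's explicit criterion \cite{ham}. Both use the fact that a solution is determined by its Cauchy data at a single point. This fails as soon as the space branches.

For the Kirchhoff Laplacian on an infinite metric graph, the uniqueness of Markovian extensions is well understood: by a theorem of Kostenko, Mugnolo and Nicolussi \cite{kmn}, it holds exactly when there are no ends of finite volume. Self-adjointness follows from completeness in the star metric \cite{ekmn}, but the search for a criterion is posed as an open problem in \cite[\S 1]{kmn} (see also \cite[\S 4]{nic}). Even for trees, the explicit answers known to us come from a reduction to one dimension. A radially symmetric tree has a self-adjoint Laplacian exactly when its volume is infinite \cite{car,sol}, and star-like weighted graphs are treated in \cite{ikmw}. For Jacobi-type operators on trees, Aomoto \cite{aom} characterized self-adjointness in limit point terms, and deficiency indices were studied in \cite{gs,ks,szw}.

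A second problem was raised by Kostenko and Nicolussi in \cite{kn21}. They showed that the Gaffney Laplacian, the restriction of the maximal Kirchhoff Laplacian to functions of finite energy, is often not closed, and they asked for a description of its closure. For radially symmetric trees of finite volume they proved that the closure is the maximal operator.

We solve both problems for all locally finite weighted trees. Our first main result (Theorem \ref{th:main}) says that \emph{self-adjointness fails if and only if the equation}
\[
g''(x)=\mu(x) g(x)+\frac{\theta(x)}{g(x)^{3}}\int_{\cT_x} g^2\,d\mu
\]
\emph{has a positive square integrable solution for some nonzero measure $\theta$ on the ends.} Here $\mu$ is the weight, $\cT_x$ is the part of the tree beyond $x$, and $\theta(x)$ is the measure of the set of ends of $\cT_x$. There is a canonical pair $(g,\theta)$, and \emph{the deficiency subspace is unitarily equivalent to $L^2(\theta)$} by an explicit map. This gives the deficiency indices and a parametrization of all self-adjoint extensions. A second solution of the same equation yields the boundary condition which defines the closure of the Gaffney Laplacian (Theorem \ref{th:closure}). Both solutions are limits of a recursion for three real parameters. For discrete Laplacians on trees the recursion is rational (Corollary \ref{cor:discrete}).

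The answer becomes geometric for unweighted trees which branch at every vertex and whose lengths do not increase along rays. Let $\omega(v)$ be the harmonic measure of the ends beyond $v$, and let $m(v)$ be the total length of the edges at $v$. Then \emph{the Kirchhoff Laplacian is self-adjoint if and only if the random walk with conductances $\omega(v)^2/m(v)$ is recurrent} (Theorem \ref{th:rec}). One half of this statement comes from a strengthening of the star metric theorem which holds on general graphs (Theorem \ref{th:gaffney}). The closure of the Gaffney Laplacian is described in the same terms (Theorem \ref{th:closure2}). For instance, the self-similar tree with ratios $q_1,\dots,q_k\in(0,1]$ has a self-adjoint Laplacian exactly when
\[
\sum_{i} q_i^{-3}\le \Big(\sum_{i} q_i^{-1}\Big)^2 .
\]
We also find that an arbitrarily small bi-Lipschitz lengthening of the edges can destroy self-adjointness, and that the closure of the Gaffney Laplacian can differ from the maximal operator on a tree of finite volume. For graphs with cycles we obtain only the sufficient condition.

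Several ingredients are classical. The equation above resembles the Ermakov--Pinney equation \cite{pin}, and we derive it by the Riccati method of linear-quadratic control. The correspondence between harmonic functions and flows goes back to Cartier \cite{cartier}. Haar-type bases of square integrable harmonic functions were constructed for special weights on trees in \cite{dmv,os}. The proof of Theorem \ref{th:gaffney} replaces the ray given by the maximum principle in \cite{kl} by a Doob transform of the random walk.

Section \ref{sec:prelim} fixes the setting. Section \ref{sec:trees} treats arbitrary weighted trees. Section \ref{sec:geom} contains the results involving random walks, and Section \ref{sec:ex} is devoted to examples.

\subsection*{Notation}
We write $\#S\in\{0,1,\dots,\infty\}$ for the number of elements of $S$. The conventions $0/0=0$, $c/0=\infty$ for $c>0$, and $\inf\emptyset=\infty$ are used throughout. All our operators commute with complex conjugation, so functions are taken to be real-valued.

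\section{Quantum graphs and trees}\label{sec:prelim}

\subsection{Laplacians on metric graphs}
We refer to \cite{kmn,kn21,knbook} for the facts in this subsection. Let $\cG=(\cV,\cE,|\cdot|)$ be an infinite, simple, connected and locally finite metric graph. A weight $\mu\colon\cE\to(0,\infty)$ defines the measure $d\mu=\mu\,dx$ and the space $L^2=L^2(\cG;\mu)$. The \emph{Kirchhoff conditions} at a vertex require continuity and the vanishing of the sum of the outgoing derivatives.

The \emph{maximal Kirchhoff Laplacian} $\bH f=-f''/\mu$ is defined on all edgewise $H^2$ functions $f\in L^2$ which satisfy the Kirchhoff conditions and for which $f''/\mu\in L^2$.\footnote{The operators $-\mu^{-1}(\nu f')'$ of \cite{knbook} reduce to this form by rescaling each edge.} The \emph{minimal} operator $\bH_0$ is the closure of its restriction to compactly supported functions, and $\bH_0^\ast=\bH$.

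Let $H^1$ be the space of continuous, edgewise absolutely continuous functions with $\int f'^2dx+\int f^2d\mu<\infty$. Let $H^1_0$ be the closure in $H^1$ of its compactly supported elements. The restriction $\bH_D$ of $\bH$ to $\dom(\bH)\cap H^1_0$ is the Friedrichs extension of $\bH_0$. The restriction $\bH_G$ to $\dom(\bH)\cap H^1$ is the \emph{Gaffney Laplacian}.

Put $\cN_\lambda=\ker(\bH-\lambda)$. For $\lambda<\inf\sigma(\bH_D)$ the deficiency indices are $\Nr_\pm(\bH_0)=\dim\cN_\lambda$, and $\dom(\bH)=\dom(\bH_D)\dotplus\cN_\lambda$. This sum is topological for the graph norm, which on $\cN_\lambda$ is equivalent to the $L^2$ norm. Consequently,
\begin{equation}\label{eq:closure}
\dom(\overline{\bH_G})=\dom(\bH_D)\dotplus\overline{\cN_\lambda\cap H^1},
\end{equation}
where the closure on the right is taken in $L^2$.

In the \emph{unweighted} case $\mu\equiv1$, the \emph{star weight} $m(v)$ is the total length of the edges at $v$. We denote by $\gC$ the space of ends and by $\gC_0$ the set of ends having a neighborhood of finite volume. By \cite[\S 3]{kmn}, every $f\in H^1$ is then bounded, extends continuously to the end compactification, and vanishes on $\gC\setminus\gC_0$. Moreover, $\bH_G=\bH_D$ exactly when $\gC_0=\emptyset$.

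\subsection{Trees and flows}
Let $\cG=\cT$ be a tree with root $o$; vertices of degree one and two are allowed. We write $|v|$ for the generation of $v$, $\ch(v)$ for the set of its children, and $S_n=\{v:|v|=n\}$. For $v\ne o$, let $v^-$ be the parent of $v$ and let $e_v=[v^-,v]$. Derivatives are taken in the direction away from $o$. The finite tree formed by the first $n$ generations is $\cT^n$.

For $x\in\cT$ put $\cT_x=\{y: x\in[o,y]\}$, and for an edge put $\cT_{e_v}=e_v\cup\cT_v$. A \emph{position} $p$ is a point of $\cT$ or an edge. The \emph{Cauchy data} $(u(p),u'(p))$ have the usual meaning at interior points of edges. If $p=e$ is an edge, they are the data of $u|_e$ at the initial point of $e$. At a vertex we set
\[
u'(v)=\sum_{c\in\ch(v)}u'(e_c).
\]
For a continuous $u$, the Kirchhoff conditions at $v\neq o$ say that $u'(v)$ equals the derivative of $u|_{e_v}$ at $v$. At the root they say that $u'(o)=0$.

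A \emph{solution on $\cT_p$} is a continuous function which satisfies $u''=\mu u$ on the edges and the Kirchhoff conditions at all vertices of $\cT_p$ except its initial point. Thus $\cN_{-1}$ consists of the $L^2$ solutions on $\cT=\cT_o$ with $u'(o)=0$.

Let $h$ be the minimizer of $\|\varphi\|_{H^1}^2-2\varphi(o)$ over $H^1_0$. It is a solution on $\cT$ with $h'(o)=-1$, and $h=|h|$ by uniqueness. A zero of $h$ would propagate to $o$, whereas $h(o)=\|h\|^2_{H^1}>0$. Hence $h>0$.

A \emph{flow} is a function $\eta\colon\cV\to\R$ with $\eta(v)=\sum_{c\in\ch(v)}\eta(c)$ for all $v$. Let $\gC_v$ be the set of ends of $\cT_v$. We identify nonnegative flows with finite Borel measures on $\gC$ by $\eta(v)=\eta(\gC_v)$. We also write $\eta(p)=\eta(v)$ if $p=e_v$ or $p$ is an interior point of $e_v$.

\section{Arbitrary weighted trees}\label{sec:trees}

\subsection{Ermakov pairs}

\begin{definition}
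Let $\theta$ be a finite Borel measure on $\gC$. Let $g\in L^2$ be positive and edgewise $C^2$, with $g(o)=1$, continuous at $o$ and satisfying the Kirchhoff conditions at every $v\ne o$. We call $(g,\theta)$ an \emph{Ermakov pair} if on every edge
\begin{equation}\label{eq:ermakov}
g''=\mu g+\frac{\theta M}{g^3},\qquad\text{where}\quad M(p)=\int_{\cT_p}g^2\,d\mu .
\end{equation}
\end{definition}

The pair $(h/h(o),0)$ is always an Ermakov pair. Given an Ermakov pair and a solution $u$ on $\cT$, define
\begin{equation}\label{eq:E}
J=gu'-g'u,\qquad E_p[u]=M(p)\frac{u(p)^2}{g(p)^2}+\frac{J(p)^2}{\theta(p)} .
\end{equation}
We call $u$ \emph{admissible} if $J$ vanishes on every edge on which $\theta=0$. In this case set
\[
d_v[u]=\frac{J(e_v)}{\theta(v)}-\frac{J(v^-)}{\theta(v^-)},\qquad v\ne o .
\]

\begin{lemma}\label{lem:energy}
Let $(g,\theta)$ be an Ermakov pair.
\begin{itemize}
\item[(i)] If $u$ is admissible, then the numbers $d_v=d_v[u]$ satisfy
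\begin{equation}\label{eq:mean}
\sum_{c\in\ch(v)}\theta(c)d_c=0,\qquad v\in\cV,
\end{equation}
and for every $n\ge0$
\begin{equation}\label{eq:energy}
\int_{\cT^n}u^2d\mu+\sum_{v\in S_n}E_v[u]=E_o[u]+\sum_{0<|v|\le n}\theta(v)d_v^2 .
\end{equation}
\item[(ii)] Suppose $\theta\ne0$, $\alpha\in\R$, and $(d_v)$ satisfies \eqref{eq:mean}. Then there is an admissible solution with $u(o)=\alpha$, $u'(o)=0$, and $d_v[u]=d_v$ whenever $\theta(v)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) On each edge we have
\[
(u/g)'=J/g^2,\qquad J'=-\theta Mu/g^3,\qquad M'=-\mu g^2 .
\]
The mixed terms in the derivative of $E_x[u]$ therefore cancel (they are absent if $\theta=J=0$), and $\frac{d}{dx}E_x[u]=-\mu u^2$. The value of each of $M$, $J$, $\theta$ at a vertex $v$ is the sum of its values at the positions $e_c$, $c\in\ch(v)$. For $v\neq o$ it is also its limit along $e_v$. This gives \eqref{eq:mean} and
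\[
\sum_{c\in\ch(v)}E_{e_c}[u]-E_v[u]=\sum_{c\in\ch(v)}\theta(c)d_c^2 .
\]
Summation over $\cT^n$ proves \eqref{eq:energy}.

(ii) We construct $u$ generation by generation, starting from $u(o)=\alpha$ and $J(o)=-g'(o)\alpha$. If $u(v)$ and $J(v)$ are known, choose the derivatives $u'(e_c)$ so that
\[
J(e_c)=\theta(c)\big(J(v)/\theta(v)+d_c\big),\qquad c\in\ch(v),
\]
and solve the equation on $e_c$. If $\theta(c)=0$, then $J\equiv0$ on $e_c$. In particular, $J(v)=0$ whenever $\theta(v)=0$. Together with \eqref{eq:mean} this shows that the numbers $J(e_c)$ add up to $J(v)$, which is the Kirchhoff condition at $v$.
\end{proof}

\subsection{Two canonical pairs}
Let $\cS_p$ be the space of $L^2$ solutions on $\cT_p$, and let $\cS_p^G$ be the $L^2$ closure of the set of $H^1$ solutions. Below, $\cX$ stands for either of the families $\cS$, $\cS^G$. In both cases $h|_{\cT_p}\in\cX_p$.

Every $u\in\cS^G_p$ is a limit of $H^1$ solutions \emph{with the same Cauchy data as $u$}. Indeed, the Cauchy data depend continuously on the solution, and the data of $H^1$ solutions form a subspace of $\R^2$. An approximating sequence can therefore be corrected within a fixed space of dimension at most two. It follows that
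\begin{equation}\label{eq:NG}
\overline{\cN_{-1}\cap H^1}=\{u\in\cS^G_o: u'(o)=0\}.
\end{equation}
It also follows that $\cS^G$ has the following \emph{gluing property}, which is obvious for $\cS$. Suppose that finitely many subtrees $\cT_{p_i}\subseteq\cT_p$ overlap at most in their initial points and cover $\cT_p$ up to a compact set. Then a solution on $\cT_p$ belongs to $\cX_p$ if and only if its restrictions belong to the spaces $\cX_{p_i}$.

Define
\[
Q_p(\alpha,\beta)=\inf\Big\{\int_{\cT_p}u^2d\mu:\ u\in\cX_p,\ u(p)=\alpha,\ u'(p)=\beta\Big\}.
\]
The infimum is attained whenever it is finite. Unless $p$ is a vertex without children, $Q_p$ is a positive definite quadratic form on a subspace of $\R^2$ containing $(h(p),h'(p))$, and is infinite elsewhere. As $h(p)>0$, there are unique numbers $N_p\ge0$, $s_p\in\R$, $a_p\ge0$ such that
\begin{equation}\label{eq:triple}
Q_p(\alpha,\beta)=N_p\alpha^2+\frac{(\beta+s_p\alpha)^2}{a_p}.
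\end{equation}
For a vertex without children this holds with $N_p=s_p=a_p=0$. The gluing property gives two relations. First, if $x$ lies on $e_v$ and $u''=\mu u$ on $e_v$, then
\begin{equation}\label{eq:R1}
Q_x(u(x),u'(x))=\int_x^vu^2d\mu+Q_v(u(v),u'(v)),
\end{equation}
where the initial point of $e_v$ is understood as the position $e_v$. Second,
\begin{equation}\label{eq:R2}
Q_v(\alpha,\beta)=\inf\Big\{\sum_{c\in\ch(v)}Q_{e_c}(\alpha,\beta_c):\ \sum_{c\in\ch(v)}\beta_c=\beta\Big\}.
\end{equation}
By the Cauchy--Schwarz inequality, \eqref{eq:R2} means that
\begin{equation}\label{eq:add}
(N_v,s_v,a_v)=\sum_{c\in\ch(v)}(N_{e_c},s_{e_c},a_{e_c}).
\end{equation}

\begin{lemma}\label{lem:pair}
The formulas
\[
g(x)=\exp\Big(-\int_o^xs_y\,dy\Big),\qquad \theta(v)=a_vg(v)^2
\]
define an Ermakov pair. For this pair, $E_p[u]=Q_p(u(p),u'(p))$ for every solution $u$ and every position $p$.
\end{lemma}

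\begin{proof}
By \eqref{eq:R1}, the functions $N,s,a$ are smooth on each closed edge. On a given edge either $a>0$, or $a\equiv0$ and $s=-h'/h$. We claim that
\begin{equation}\label{eq:riccati}
N'=2sN-\mu,\qquad s'=s^2-\mu-Na,\qquad a'=2sa .
\end{equation}
If $a>0$, put $z=u'+su$, so that $u'=z-su$ and $z'=(\mu+s'-s^2)u+sz$. By \eqref{eq:R1}, $(Nu^2+z^2/a)'=-\mu u^2$ for all $u$. Comparing the coefficients of $u^2$, $uz$ and $z^2$ gives \eqref{eq:riccati}. If $a\equiv0$, then \eqref{eq:riccati} follows from $h''=\mu h$ and $(Nh^2)'=-\mu h^2$.

Put $\widetilde M=Ng^2$. By \eqref{eq:riccati},
\[
(ag^2)'=0,\qquad \widetilde M'=-\mu g^2,\qquad g''=(\mu+Na)g=\mu g+\theta\widetilde M/g^3 .
\]
By \eqref{eq:add}, $\theta$ is a nonnegative flow, $\widetilde M$ is additive at the vertices, and $g$ satisfies the Kirchhoff conditions off the root. Hence, for large $n$,
\[
\widetilde M(p)=\int_{\cT_p\cap\cT^n}g^2d\mu+\sum_{v\in S_n\cap\cT_p}\widetilde M(v).
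\]
In particular, $g\in L^2$. Both claims will follow once we know that $\widetilde M=M$, that is, that $\sum_{v\in S_n}\widetilde M(v)\to0$.

Let $J_h=gh'-g'h$. Since $h|_{\cT_v}\in\cX_v$,
\begin{equation}\label{eq:htail}
\sum_{v\in S_n}\Big(\widetilde M(v)\frac{h(v)^2}{g(v)^2}+\frac{J_h(v)^2}{\theta(v)}\Big)\le\int_{\cT\setminus\cT^n}h^2d\mu\longrightarrow0 .
\end{equation}
The function $J_h$ is additive at the vertices, and $J_h'=-Nagh\le0$. If $J_h(p)=-\delta<0$, then $\sum_{v\in S_n\cap\cT_p}J_h(v)\le-\delta$ for all large $n$. This gives $\delta^2\le\theta(o)\sum_{v\in S_n}J_h(v)^2/\theta(v)$, contrary to \eqref{eq:htail}. So $J_h\ge0$, and hence $h/g\ge h(o)$ everywhere. Now \eqref{eq:htail} shows that $\sum_{v\in S_n}\widetilde M(v)\to0$.
\end{proof}

We call the pair obtained from $\cS$ the \emph{Weyl pair} and the one obtained from $\cS^G$ the \emph{Gaffney pair}. Quantities belonging to the latter carry the superscript $G$.

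\subsection{Self-adjointness and the closure of the Gaffney Laplacian}

\begin{theorem}\label{th:main}
Let $(\cT,\mu)$ be a weighted metric tree with Weyl pair $(g,\theta)$. The following are equivalent:
\begin{itemize}
\item[(i)] $\bH_0$ is not self-adjoint,
\item[(ii)] there is an Ermakov pair with a nonzero measure,
\item[(iii)] $\theta\ne0$.
\end{itemize}
In this case, with $\kappa=(Q_o(1,0)/\theta(o))^{1/2}$, the formula
\begin{equation}\label{eq:U}
Uu=\kappa\,u(o)+\sum_{n\ge1}\sum_{v\in S_n}d_v[u]\,\mathbf{1}_{\gC_v}
\end{equation}
defines a unitary map $U\colon\cN_{-1}\to L^2(\gC;\theta)$. In all cases,
\[
\Nr_\pm(\bH_0)=\#\supp\theta .
\]
\end{theorem}

\begin{proof}
The implication (iii)$\Rightarrow$(ii) is Lemma \ref{lem:pair}. Given a pair as in (ii), apply Lemma \ref{lem:energy}(ii) with $\alpha=1$ and $d_v=0$. By \eqref{eq:energy} the resulting solution is in $L^2$, so $\cN_{-1}\ne\{0\}$. This proves (ii)$\Rightarrow$(i).

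We carry out the rest of the proof for either family $\cX$ and its pair. Let $u\in\cX_o$. By Lemma \ref{lem:pair}, $E_p[u]\le\int_{\cT_p}u^2d\mu$ for all $p$. Hence $u$ is admissible and $\sum_{v\in S_n}E_v[u]\to0$. Passing to the limit in \eqref{eq:energy}, we get
\begin{equation}\label{eq:planch}
\|u\|^2_{L^2}=Q_o(u(o),u'(o))+\sum_{v\ne o}\theta(v)\,d_v[u]^2 .
\end{equation}
If $\theta=0$, admissibility means that $u/g$ is constant. Then $\cX_o=\Span\{h\}$, and no nonzero element of $\cX_o$ has $u'(o)=0$. This proves (i)$\Rightarrow$(iii).

Let $\theta\ne0$. By \eqref{eq:mean}, the inner sums in \eqref{eq:U} are martingale differences in $L^2(\gC;\theta)$. They are orthogonal to each other and to the constants. So \eqref{eq:planch} says that $U$ is isometric on $\{u\in\cX_o:u'(o)=0\}$.

It remains to show that the range of $U$ contains every locally constant function $\Phi$. Choose $n\geq 1$ such that $\Phi$ is constant on each $\gC_v$, $v\in S_n$. For $\theta(v)>0$ let $\Phi_v$ be the mean of $\Phi$ over $\gC_v$. Take $u$ from Lemma \ref{lem:energy}(ii) with $\alpha=\Phi_o/\kappa$ and $d_v=\Phi_v-\Phi_{v^-}$. For $v\in S_n$ the number $Q_v(u(v),u'(v))=E_v[u]$ is finite. Replace $u$ on $\cT_v$ by the corresponding minimizer. This produces $\widetilde u\in\cX_o$ whose squared norm is the left-hand side of \eqref{eq:energy}. Comparison with \eqref{eq:planch} shows that $\theta(v)d_v[\widetilde u]^2=0$ for $|v|>n$. Hence $U\widetilde u=\Phi$.

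Finally, $\dim L^2(\gC;\theta)=\#\supp\theta$.
\end{proof}

\begin{remark}
(i) The tree $\cT_v$ carries two linearly independent $L^2$ solutions exactly when $\theta(v)>0$. Thus $\supp\theta$ is the set of \emph{limit circle ends}, and $\Nr_\pm(\bH_0)$ is their number.

(ii) Write $f\in\dom(\bH)$ as $f_D+u$ with $f_D\in\dom(\bH_D)$ and $u\in\cN_{-1}$. Let $P$ be the orthogonal projection onto $\cN_{-1}$. After complexification, the maps $\Gamma_0f=Uu$ and $\Gamma_1f=UP(\bH+1)f$ are the standard Krein--Vishik boundary triplet, transported to $L^2(\gC;\theta)$. All self-adjoint extensions of $\bH_0$ are therefore parametrized by the self-adjoint relations in $L^2(\gC;\theta)$, see \cite[Chapter 14]{schm}.
\end{remark}

\begin{theorem}\label{th:closure}
Let $(\cT,\mu)$ be a weighted metric tree with Gaffney pair $(g^G,\theta^G)$.
\begin{itemize}
\item[(i)] The domain of $\overline{\bH_G}$ consists of all $f_D+u$ with $f_D\in\dom(\bH_D)$ and $u\in\cN_{-1}$ such that
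\begin{equation}\label{eq:bc}
\lim_{n\to\infty}\sum_{v\in S_n}E^G_v[u]=0,
\end{equation}
where $E^G$ is given by \eqref{eq:E}. Formula \eqref{eq:U}, applied to the Gaffney pair, maps the space of these $u$ unitarily onto $L^2(\gC;\theta^G)$. Both spaces are trivial if $\theta^G=0$.
\item[(ii)] $\overline{\bH_G}=\bH$ if and only if $N^G_o=N_o$ and $a^G_o=a_o$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) We saw in the previous proof that every $u\in\cS_o^G$ satisfies \eqref{eq:bc}. Conversely, assume \eqref{eq:bc}. For large $n$, replace $u$ on each $\cT_v$, $v\in S_n$, by the minimizer for $Q^G_v(u(v),u'(v))$. The resulting functions belong to $\cS^G_o$ and converge to $u$ in $L^2$. The first claim now follows from \eqref{eq:closure} and \eqref{eq:NG}. The second was proved together with Theorem \ref{th:main}.

(ii) If $\overline{\bH_G}=\bH$, then $\cS_o=\cN_{-1}+\Span\{h\}=\cS_o^G$, so $Q_o=Q^G_o$.

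For the converse, note that $Q^G_p\ge Q_p$, whence $N_p^G\ge N_p$ and $a^G_p\le a_p$. Suppose that both are equalities at a vertex $v$. By \eqref{eq:add} they are equalities at each $e=e_c$, $c\in\ch(v)$. Then $Q_e(1,-s^G_e)\le N_e^G=N_e$ forces $s_e=s_e^G$. So $Q_e=Q_e^G$, and $Q_c=Q_c^G$ by \eqref{eq:R1}. By induction $Q_v=Q^G_v$ for all $v\neq o$, and therefore every $u\in\cN_{-1}$ satisfies \eqref{eq:bc}.
\end{proof}

\subsection{Computing the pairs}
Relations \eqref{eq:R1} and \eqref{eq:R2} determine the forms on $\cT^n$ from the forms at $S_n$. Let $k_v\in H^1(\cT_v)$ be the \emph{Neumann solution}, defined by $\langle\varphi,k_v\rangle_{H^1(\cT_v)}=\varphi(v)$ for all $\varphi\in H^1(\cT_v)$. If $v$ has no children, put $k_v=1$.

\begin{proposition}
Run the recursion \eqref{eq:R1}, \eqref{eq:R2} from $S_n$ towards the root and let $n\to\infty$.
\begin{itemize}
\item[(i)] If the initial forms are identically zero, then the form at $p$ increases to $Q_p$.
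\item[(ii)] Suppose that the initial form at $v\in S_n$ assigns $\int_{\cT_v}w^2d\mu$ to the Cauchy data of each $w\in\Span\{h,k_v\}$, and $\infty$ to all other data. Then the form at $p$ converges pointwise to $Q^G_p$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The form at $p$ is the minimum of $\int u^2d\mu$ over solutions on $\cT_p\cap\cT^n$ with the given data. It increases with $n$ and does not exceed $Q_p$. Solution spaces on finite trees have finite dimension. So if the minima are bounded, a diagonal subsequence of the minimizers converges locally uniformly to a solution on $\cT_p$. Fatou's lemma finishes the proof.

(ii) Let $v$ have children. Since $h\in H^1_0$, every $H^1$ solution $u$ on $\cT_v$ satisfies
\[
\langle u,h\rangle_{H^1(\cT_v)}=-u'(v)h(v),\qquad \langle u,k_v\rangle_{H^1(\cT_v)}=u(v).
\]
Hence the elements of $\Span\{h,k_v\}$ are determined by their Cauchy data, and the $H^1$ orthogonal projection onto this span preserves the data. The form at $p$ is the minimum of $\int u^2d\mu$ over those solutions whose restriction to each $\cT_v$, $v\in S_n$, lies in the span. It is at least $Q_p^G$. On the other hand, projecting a given $H^1$ solution on every such $\cT_v$ produces competitors which converge to it in $H^1$.
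\end{proof}

For discrete Laplacians the recursion is rational. Let $m\colon\cV\to(0,\infty)$ be any vertex weight, and let each edge $e_v$ carry a resistance $r_v>0$. Let $L$ be the Laplacian in $\ell^2(\cV;m)$ with conductances $1/r_v$. Put
\[
\Psi_r(N,s,a)=\frac{\big(N,\ s+r(s^2+Na),\ a\big)}{(1+rs)^2+r^2Na}.
\]
For $n\ge1$ define triples by $X^{n}_v=\big(0,\,r_v^{-1},\,m(v)^{-1}r_v^{-2}\big)$ for $v\in S_n$, and
\[
X^n_v=\Psi_{r_v}\Big((m(v),m(v),0)+\sum_{c\in\ch(v)}X^n_c\Big),\qquad 0<|v|<n .
\]

\begin{corollary}\label{cor:discrete}
The operator $L$ is essentially self-adjoint on the finitely supported functions if and only if the third component of $X_v^n$ tends to zero as $n\to\infty$ for every child $v$ of the root.
\end{corollary}

\begin{proof}
Consider functions with $u(v^-)=\alpha$ and $u(v)=\alpha+r_v\beta$ which satisfy $(L+1)u=0$ at the vertices of $\cT_v$ of generation less than $n$. The minimum of $\sum m(w)u(w)^2$ over the vertices $w$ of $\cT_v\cap\cT^n$ is the form \eqref{eq:triple} with triple $X^n_v$. This follows by induction. The triples of the children add as in \eqref{eq:add}, the mass at $v$ adds $(m(v),m(v),0)$, and the substitution $\alpha\mapsto\alpha+r_v\beta$ acts on triples as $\Psi_{r_v}$.

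Let $h=(L_D+1)^{-1}\delta_o>0$, where $L_D$ is the Friedrichs extension. By the diagonal argument, the third component of $X_v^n$ has a positive limit exactly when there is a square summable solution on $\cT_{e_v}$ with data $(0,1)$. Equivalently, some such solution has a nonzero Wronskian with $h$ on $e_v$.

Such a solution can be continued towards $o$, using multiples of $h$ on the branches which leave the path $[o,v]$ before $v$. The Wronskian is constant along this path. So if the property holds for some $v$, it holds for a child of $o$. Adding a multiple of $h$ then gives a nonzero $\ell^2$ solution of $(L+1)u=0$ on all of $\cV$. Conversely, a nonzero $\ell^2$ solution on $\cV$ is not proportional to $h$, so its Wronskian with $h$ is nonzero on some edge.
\end{proof}

\section{Completeness and harmonic measure}\label{sec:geom}

From now on $\mu\equiv1$ and $m$ is the star weight. The \emph{natural random walk} on $\cV$ has transition probabilities $P(x,y)$ proportional to the inverse length of the edge joining $x$ and $y$. Fix $o\in\cV$, and let $\pi(v)$ be the probability that the walk started at $o$ ever visits $v$.

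\subsection{General graphs}

\begin{theorem}\label{th:gaffney}
Let $\cG$ be a metric graph with $\sup_e|e|<\infty$. Suppose that there is a nonnegative $f\in\ell^2(\cV;m)$ such that
\begin{equation}\label{eq:complete}
\sum_{v\in\mathcal R}m(v)\Big(1+\frac{f(v)}{\pi(v)}\Big)=\infty\qquad\text{for every ray }\mathcal R .
\end{equation}
Then $\bH_0$ is self-adjoint.
\end{theorem}

For $f=0$, condition \eqref{eq:complete} is completeness in the star metric, and we recover the theorem of \cite{ekmn}.

\begin{proof}
Suppose that $0\ne u\in\cN_{-1}$, and let $w$ be the restriction of $|u|$ to $\cV$. Then $w\ne0$. Since the edge lengths are bounded, $w\in\ell^2(\cV;m)$. The function $|u|$ is convex on each edge and strictly convex where it is positive. The Kirchhoff conditions therefore give $(Pw)(x)>w(x)$ whenever $w(x)>0$.

On the set $\{w>0\}$ consider the Markov chain $(Y_n)$ with transition probabilities
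\[
\widetilde P(x,y)=P(x,y)\frac{w(y)}{(Pw)(x)}\le P(x,y)\frac{w(y)}{w(x)},
\]
started at some $x_0$. Let $Z$ be its range. Every state has a possible successor with a larger value of $w$. Hence there is no finite closed class, and $Z$ is almost surely infinite.

The process $1/w(Y_n)$ is a nonnegative supermartingale, so $\inf_Zw>0$ almost surely. Since $w\in\ell^2(\cV;m)$, this gives $\sum_{v\in Z}m(v)<\infty$ almost surely.

Multiplying the bound for $\widetilde P$ along paths, and using the strong Markov property of the natural walk, we get
\[
\mathbb P(v\in Z)\le\frac{w(v)}{w(x_0)}\cdot\frac{\pi(v)}{\pi(x_0)} .
\]
The expectation of $\sum_{v\in Z}m(v)f(v)/\pi(v)$ is thus at most a constant times $\sum_vm(v)f(v)w(v)$, which is finite. By K\"onig's lemma, the infinite connected set $Z$ contains a ray. Almost surely this ray violates \eqref{eq:complete}.
\end{proof}

\subsection{Trees with non-increasing lengths}
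For the rest of this section $\cG=\cT$ is a tree, $\ell_v=|e_v|$, and we assume the following.

\begin{hypothesis}\label{hyp}
Every vertex has at least two children, and there is $K\ge1$ such that $\ell_w\le K\ell_v$ whenever $v\ne o$ and $w\in\cT_v$.
\end{hypothesis}

The degrees may be unbounded, and adjacent edges need not have comparable lengths. The hypothesis implies that $\ell^\ast=\sup_v\ell_v<\infty$.

Let $X$ increase linearly from $1$ to $2$ on each edge. For compactly supported $\varphi\in H^1$ we have $\sum_e\int_e(X\varphi^2)'dx\le0$, and hence $\|\varphi\|_{L^2}\le4\ell^\ast\|\varphi'\|_{L^2}$. So $\inf\sigma(\bH_D)>0$, and we may work with the space $\cN_0$ of $L^2$ harmonic functions.

We use standard facts on electrical networks, see \cite[Chapter 2]{lp}. The natural walk is transient. The law $\omega$ of the end to which it converges from $o$ is the \emph{harmonic measure}, and it coincides with the unit current flow. The Green function $h_0\in H^1_0$ with pole $o$ has slope $-\omega(v)$ on $e_v$. If $R_v$ is the effective resistance from $v$ to infinity in $\cT_v$, then
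\begin{equation}\label{eq:green}
h_0(v)=\omega(v)R_v,\qquad h_0(v^-)=\omega(v)(\ell_v+R_v).
\end{equation}
Comparison with a binary tree gives $R_v\le K\ell_v$, so that
\[
t_v:=\frac{h_0(v)}{h_0(v^-)}\le t:=\frac{K}{K+1},\qquad v\neq o .
\]
We set $t_o=0$. The walk started at $v$ never visits $v^-$ with probability $1-t_v$. Therefore
\begin{equation}\label{eq:hit}
\pi(v)\le(K+1)\,\omega(v).
\end{equation}

Let $\cF$ be the Hilbert space of flows with
\[
\|\eta\|_\ast^2:=\sum_{v\in\cV}m(v)\frac{\eta(v)^2}{\omega(v)^2}<\infty .
\]
With any flow $\eta$ we associate the edgewise linear function $u_\eta$ given by
\begin{equation}\label{eq:ueta}
u_\eta(o)=\eta(o),\qquad u_\eta(v)=t_vu_\eta(v^-)+(1-t_v)\frac{\eta(v)}{\omega(v)} .
\end{equation}

\begin{lemma}\label{lem:iso}
The map $\eta\mapsto u_\eta$ is a bounded bijection of $\cF$ onto $\cN_0$ with bounded inverse.
\end{lemma}

\begin{proof}
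Let $u$ be continuous and edgewise linear. Solving \eqref{eq:ueta} for $\eta$ gives
\[
\eta(v)=\omega(v)u(v^-)+h_0(v^-)u'(e_v)=\omega(v)u(v)+h_0(v)u'(e_v).
\]
Use the first expression for the children of $v$ and the second for $v$ itself (at the root, $\eta(o)=u(o)$). This shows that $\eta$ is a flow exactly when $u$ satisfies the Kirchhoff conditions everywhere.

The $L^2$ norm of $u$ is equivalent to its $\ell^2(\cV;m)$ norm. Put $(Tu)(v)=t_vu(v^-)$ and $(Tu)(o)=0$. Then \eqref{eq:ueta} reads $(u-Tu)(v)=(1-t_v)\eta(v)/\omega(v)$, with $1-t\le1-t_v\le1$. It therefore suffices to prove that $\sum_{k\geq 1}\|T^k\|<\infty$ in $\ell^2(\cV;m)$. We have
\begin{equation}\label{eq:Tk}
\|T^k\|^2=\sup_{x\in\cV}\frac{1}{m(x)h_0(x)^2}\sum_{v\in\cT_x\cap S_{|x|+k}}m(v)h_0(v)^2 .
\end{equation}
Let $W(v)=\omega(v)h_0(v^-)=\omega(v)^2(\ell_v+R_v)$. Then
\[
\sum_{c\in\ch(v)}W(c)=\omega(v)^2R_v=t_vW(v).
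\]
Let $y\in\ch(x)$ and let $v$ be a vertex of $\cT_y$. By \eqref{eq:green}, $h_0(v)\le2K\ell_z\omega(z)$ both for $z=v$ and for $z\in\ch(v)$. For these $z$ we also have $\ell_z\le K\ell_y$. Hence
\[
m(v)h_0(v)^2\le4K^4\ell_y^2\Big(\ell_v\omega(v)^2+\sum_{c\in\ch(v)}\ell_c\omega(c)^2\Big)\le4K^4\ell_y^2\,W(v).
\]
The sum of $W$ over $\cT_y\cap S_{|x|+k}$ is at most $t^{k-1}W(y)\le t^{k-1}h_0(x)^2/\ell_y$. Since $\sum_{y\in\ch(x)}\ell_y\le m(x)$, formula \eqref{eq:Tk} gives $\|T^k\|^2\le4K^4t^{k-1}$.
\end{proof}

\begin{theorem}\label{th:rec}
Let $\cT$ satisfy Hypothesis \ref{hyp}. The following are equivalent:
\begin{itemize}
\item[(i)] $\bH_0$ is self-adjoint,
\item[(ii)] $\sum_vm(v)\eta(v)^2/\omega(v)^2=\infty$ for every probability measure $\eta$ on $\gC$,
\item[(iii)] the random walk with conductance $\omega(v)^2/m(v)$ on $e_v$ is recurrent,
\item[(iv)] condition \eqref{eq:complete} holds for some nonnegative $f\in\ell^2(\cV;m)$.
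\end{itemize}
\end{theorem}

\begin{proof}
Lemma \ref{lem:iso} gives (i)$\Rightarrow$(ii). If the walk in (iii) is transient, then its unit current flow is a probability measure with finite norm $\|\cdot\|_\ast$. So (ii)$\Rightarrow$(iii).

Assume (iii), and put
\begin{equation}\label{eq:D}
D[F]=\sum_{v\ne o}\frac{\omega(v)^2}{m(v)}\big(F(v)-F(v^-)\big)^2 .
\end{equation}
By recurrence there are finitely supported functions $0\le\varphi_k\le1$ with $\varphi_k(o)=1$ and $D[\varphi_k]\le4^{-k}$. Then $F=\sum_k(1-\varphi_k)$ satisfies $D[F]<\infty$ and $F(v)\to\infty$ as $|v|\to\infty$. Let
\[
f(o)=0,\qquad f(v)=\omega(v)\,|F(v)-F(v^-)|/m(v).
\]
Then $f\in\ell^2(\cV;m)$, and $\sum mf/\omega$ diverges along every ray. By \eqref{eq:hit}, this proves (iv). Finally, (iv)$\Rightarrow$(i) is Theorem \ref{th:gaffney}.
\end{proof}

For $\eta=\omega$ the sum in (ii) equals $2\vol(\cT)$. The volume test thus corresponds to trying only one of the probability measures on $\gC$.

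For a flow $\eta$ let $\eta^v$ be its restriction to $\gC_v$. This flow equals $\eta$ on $\cT_v$, equals $\eta(v)$ at the ancestors of $v$, and vanishes elsewhere. Note that $\omega^v\in\cF$ exactly when $\vol(\cT_v)<\infty$. Let $\cF_0$ be the closed span of these flows $\omega^v$ in $\cF$.

\begin{theorem}\label{th:closure2}
Let $\cT$ satisfy Hypothesis \ref{hyp}.
\begin{itemize}
\item[(i)] $\dom(\overline{\bH_G})=\dom(\bH_D)\dotplus\{u_\eta:\eta\in\cF_0\}$.
\item[(ii)] A flow $\eta\in\cF$ belongs to $\cF_0$ if and only if $\sum_{v\in S_n}\eta(v)F(v)\to0$ for every $F$ with $D[F]<\infty$ which tends to zero along the ray to $\omega$-almost every finite volume end.
\item[(iii)] Let $I$ be the infimum of $\|\eta\|^2_\ast$ over all probability measures on $\gC$. Let $I_0$ be the infimum over those which are absolutely continuous with respect to $\omega|_{\gC_0}$. Then $\overline{\bH_G}=\bH$ if and only if $I_0=I$.
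\end{itemize}
\end{theorem}

\begin{proof}
(i) For $v\ne o$ with $\vol(\cT_v)<\infty$, let $\chi_v\in H^1$ be equal to $1$ on $\cT_v$, linear on $e_v$, and zero elsewhere. We claim that these functions and $H^1_0$ span a dense subspace of $H^1$.

Any $f\in H^1$ is the limit of the functions $f_\varepsilon=\operatorname{sgn}(f)(|f|-\varepsilon)_+$. Since $f$ is continuous on the end compactification and vanishes on $\gC\setminus\gC_0$, compactness shows the following for large $n$: each $\cT_v$, $v\in S_n$, either has finite volume or satisfies $f_\varepsilon|_{\cT_v}=0$. Replace $f_\varepsilon$ on each of these subtrees by the constant $f_\varepsilon(v)$. The new functions lie in the span, and they converge to $f_\varepsilon$ in $H^1$ because $f$ is bounded. This proves the claim.

Since $\inf\sigma(\bH_D)>0$, we have the topological direct sum $H^1=H^1_0\dotplus(\cN_0\cap H^1)$. By \eqref{eq:ueta}, the function $u_{\omega^v}-\chi_v$ is a multiple of $h_0$ on each $\cT_w$ with $|w|=|v|$. It therefore belongs to $H^1_0$. Hence the functions $u_{\omega^v}$ span a dense subspace of $\cN_0\cap H^1$. It remains to apply \eqref{eq:closure} and Lemma \ref{lem:iso}.

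(ii) The bounded linear functionals on $\cF$ are
\[
\Lambda_F(\eta)=\eta(o)F(o)+\sum_{v\ne o}\eta(v)\big(F(v)-F(v^-)\big)=\lim_{n\to\infty}\sum_{v\in S_n}\eta(v)F(v),
\]
where $D[F]<\infty$. If $\eta\in\cF$ is a measure, then the total variation of $F$ along rays is $\eta$-integrable. So $F$ has boundary values $\eta$-almost everywhere, and $\Lambda_F(\eta)=\int_\gC F\,d\eta$. Consequently, $\Lambda_F$ annihilates $\cF_0$ exactly when $F=0$ holds $\omega$-almost everywhere on $\gC_0$. This proves (ii). It also shows that $\cF_0$ contains every measure in $\cF$ which is absolutely continuous with respect to $\omega|_{\gC_0}$.

(iii) We must show that $\cF_0=\cF$ if and only if $I_0=I$. If $I=\infty$, then $\cF=\{0\}$ by Theorem \ref{th:rec} and Lemma \ref{lem:iso}, and both statements hold. So let $I<\infty$.

Call $\eta$ a unit flow if $\eta(o)=1$. For such a flow define $\eta^\sharp(o)=1$ and
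\[
\eta^\sharp(c)=\eta^\sharp(v)\frac{\eta(c)_+}{\sum_{c'\in\ch(v)}\eta(c')_+},\qquad c\in\ch(v).
\]
By induction, $\eta^\sharp$ is a probability measure with $\eta^\sharp\le\eta_+$. Hence the unique unit flow $\zeta$ of minimal norm is a probability measure, and $\|\zeta\|_\ast^2=I$.

Suppose that $\cF_0=\cF$. Then $\zeta$ is a limit of unit flows $\eta$ which are finite linear combinations of flows $\omega^v\in\cF$. For each of them $\eta^\sharp$ is again such a combination. Thus $I_0=I$.

Conversely, suppose that $I_0=I$. A minimizing sequence for $I_0$ converges to $\zeta$ by the parallelogram law, so $\zeta\in\cF_0$. Restriction to $\gC_v$ is bounded and preserves $\cF_0$. Hence $\zeta^v\in\cF_0$ for all $v$.

Let $\eta\in\cF$. We check that $\eta(v)\ne0$ implies $\zeta(v)>0$. By minimality, the inner product of $\zeta$ with any unit flow equals $I$. If $\zeta(v)=0$, let $x$ be the last vertex of $[o,v]$ with $\zeta(x)>0$. Then the inner product of $\zeta$ with $\zeta^x/\zeta(x)$ is strictly larger than that with $\eta^v/\eta(v)$, a contradiction. We can therefore define
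\[
\eta_n=\sum_{v\in S_n}\frac{\eta(v)}{\zeta(v)}\,\zeta^v\in\cF_0 .
\]
This flow agrees with $\eta$ up to generation $n$. On each $\cT_v$, $v\in S_n$, it has the least norm among the flows with value $\eta(v)$ at $v$. So its tail has no larger norm than that of $\eta$, and $\eta_n\to\eta$ in $\cF$.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}[Self-similar trees]\label{ex:ss}
Let $k\ge2$ and $q_1,\dots,q_k\in(0,1]$. The vertices are the words $v=i_1\dots i_n$ in $k$ letters, and $\ell_v=q_{i_1}\cdots q_{i_n}$. Both $R_v$ and $m(v)$ are proportional to $\ell_v$. By \eqref{eq:green}, $\omega$ is the product measure with weights $p_i=q_i^{-1}/\sum_jq_j^{-1}$. Up to a constant factor, the conductances in Theorem \ref{th:rec} are products of the numbers $p_i^2/q_i$. Put
\[
\sigma=\sum_i\frac{p_i^2}{q_i}=\frac{\sum_iq_i^{-3}}{\big(\sum_iq_i^{-1}\big)^2}.
\]
By the Cauchy--Schwarz inequality, generation $n$ contributes at least $C\sigma^{-n}$ to $\|\eta\|_\ast^2$ for every probability measure $\eta$. Equality holds for the product measure with weights $p_i^2/(\sigma q_i)$. Hence \emph{$\bH_0$ is self-adjoint if and only if $\sigma\le1$.}

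For $q=(\frac13,\frac13,\frac13)$ we get $\sigma=1$, and for the larger tree with $q=(\frac13,1,1)$ we get $\sigma=\frac{29}{25}$. The second tree has no finite volume ends, but its Laplacian is not self-adjoint.

If $\sum_iq_i<1$, then $\vol(\cT_v)\le Cm(v)$ for all $v$. Every $\eta\in\cF$ is then the limit of the flows $\sum_{v\in S_n}(\eta(v)/\omega(v))\,\omega^v$. So $\overline{\bH_G}=\bH$ for all self-similar trees of finite volume.
\end{example}

\begin{example}[Instability]
On the binary tree let $\ell_v=2^{-|v|}$ for right children and $\ell_v=(1+\varepsilon)2^{-|v|}$ for left children. For $\varepsilon=0$ the Laplacian is self-adjoint by Example \ref{ex:ss}. Let $\varepsilon>0$. Then $R_v$ is proportional to $2^{-|v|}$, so $\omega$ is a product measure with weights $p$ and $1-p$, where $p\ne\frac12$. The weight $m(v)$ is comparable to $2^{-|v|}$. The previous computation applies with $\sigma=2(p^2+(1-p)^2)>1$. Hence $\bH_0$ is not self-adjoint for any $\varepsilon>0$.
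\end{example}

The next example shows that the equality $\overline{\bH_G}=\bH$, proved in \cite{kn21} for radially symmetric trees of finite volume, can fail without symmetry.

\begin{example}
In the binary tree fix a ray $o=v_0,v_1,\dots$ with end $\gamma$, and let $w_n$ be the sibling of $v_n$. Put $\ell_{v_n}=\ell_{w_n}=16^{-n}$. For a vertex $v$ lying $j$ generations below $w_n$, put $\ell_v=16^{-n}\min\{1,4^{3n-j}\}$. Hypothesis \ref{hyp} holds with $K=1$. Since $\vol(\cT_{w_n})\le3\cdot2^{-n}$, the tree has finite volume.

As $0<R_v\le\ell_v$, each of $v_n$, $w_n$ receives between $\frac13$ and $\frac23$ of $\omega(v_{n-1})$. Hence $\omega(\{\gamma\})=0$, and
\[
\|\delta_\gamma\|_\ast^2\le3\sum_{n\geq 0}(9/16)^n<\infty .
\]
Let $F=0$ at the vertices lying at least $3n$ generations below $w_n$ for some $n$, and let $F=1$ elsewhere. Each $\cT_{w_n}$ is radially symmetric, so by \eqref{eq:D}
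\[
D[F]\le\sum_{n\ge1}2^{3n}\big(2^{-3n}\omega(w_n)\big)^216^n\le\sum_{n\ge1}(8/9)^n<\infty .
\]
The function $F$ tends to zero at every end except $\gamma$, and $F(v_n)=1$. By Theorem \ref{th:closure2}, the positive function $u_{\delta_\gamma}\in\cN_0$ is not in $\dom(\overline{\bH_G})$.
\end{example}

Under Hypothesis \ref{hyp}, a failure of self-adjointness is always detected by a positive $L^2$ harmonic function. Our last example shows that this is false for general trees, although a positive solution of \eqref{eq:ermakov} with $\theta\ne0$ still exists.

\begin{example}
Take the binary tree with $\ell_v=q^{|v|}$, where $q<\frac1{18}$, and attach a pendant edge of length one to every left child.

We construct a harmonic function with $u(o)=1$ which vanishes on all pendant edges. For a vertex $v$ of the binary tree let $\alpha=u(v)$, and let $b$ be $q^{|v|+1}$ times the slope of $u$ on $e_v$, with $b=0$ at the root. The Kirchhoff condition, together with the vanishing of $u$ at the left child, determines the data of the two children:
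\[
(0,\,-q\alpha)\qquad\text{and}\qquad(2\alpha+b,\ q(\alpha+b)).
\]
Hence $|u(v)|\le3^{|v|}$ and $\|u\|^2_{L^2}\le\sum_n(18q)^n<\infty$. A nonconstant element of $\ker\bH$ cannot belong to $\dom(\bH_D)$, so $\bH_0$ is not self-adjoint.

Now let $u$ be a positive harmonic function. It is constant on each pendant edge. By the maximum principle, $u\ge u(o)$ along some ray. The mean value property gives $u\ge\frac{q}{q+2}u(o)$ at the left child of every vertex of this ray. Therefore $u\notin L^2$.
\end{example}

\end{document}
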